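# Judicious k-partitions with optimal cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bollobás and Scott asked whether every graph with $m$ edges has a $k$-partition satisfying both their judicious bound and their Edwards-type bound for Max $k$-Cut. They proved the case $k=2$, and Kuang and Wang proved the case $k=3$. We answer the question affirmatively for all $k$ and $m$, in a stronger form. The cut can be required to have at least $f_k(m)$ edges, where $f_k(m)$ is the exact minimum of Max $k$-Cut over graphs with $m$ edges. More precisely, every graph has a judicious $k$-partition that either is a maximum $k$-cut or exceeds the Edwards-type bound by $\sqrt{2m}/k-O(k)$. We also prove that $c(k)=k/2$ in a second problem of Bollobás and Scott.

## 1. Introduction

Graphs are finite and simple. We write $e(X)$ for the number of edges inside a vertex set $X$, and $e(V_1,\dots,V_k)$ for the number of edges joining different classes of a partition. Classes may be empty. This is harmless: if $|V(G)|\ge k$, empty classes can be filled with single vertices without increasing any $e(V_i)$.

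Let $f_k(G)$ be the maximum of $e(V_1,\dots,V_k)$, and call a partition attaining it a *maximum $k$-cut*. Put
$$f_k(m)=\min\{f_k(G):e(G)=m\},\qquad h(m)=\sqrt{2m+\tfrac14}-\tfrac12 .$$

### Previous results

Bollobás and Scott [2] proved that every graph with $m$ edges has a $k$-partition with
$$\max_i e(V_i)\le \frac{m}{k^2}+\frac{k-1}{2k^2}h(m). \tag{1}$$
Extending a theorem of Edwards [5], they also proved [3] that there is a $k$-partition with
$$e(V_1,\dots,V_k)\ge \frac{k-1}{k}m+\frac{k-1}{2k}h(m)-\frac{(k-2)^2}{8k}. \tag{2}$$
They posed the following problems [3, 4], which we state as in [9].

**Problem A.** Does every graph have a $k$-partition satisfying both (1) and (2)?

**Problem B.** What is the largest $c(k)$ such that every graph with $m$ edges has a $k$-partition with
$$\binom{k+1}{2}e(V_i)+c(k)\sum_{j\ne i}e(V_j)\le m\quad\text{for all } i\,?$$

The case $k=2$ of Problem A is in [2]. For general $k$, Xu and Yu [11, 12] obtained (1) together with (2), but with the last term of (2) replaced by $-17k/8$. This gives the inequality in Problem B with $c(k)=k/2$ up to an additive error $O(k^2)$. Liu and Xu [10] improved the last term to $-(k-2)^2/(2(k-1))$. They also solved Problem A for large graphs with few vertices of degree divisible by $k$. Further partial results appear in [6, 8], and weighted analogues in [7].

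Kuang and Wang [9] solved both problems for $k=3$, and Problem A for $m<2k^2$. To our knowledge, both problems remained open for every $k\ge4$.

### New results

**Theorem 1.** *Let $k\ge1$ and let $G$ be a graph with $m$ edges. Put*
$$n=\lfloor h(m)\rfloor,\qquad s=n\bmod k,\qquad p=\frac{(k-1)n-s(k-s)}2 .$$
*Then $G$ has a $k$-partition $(V_1,\dots,V_k)$ such that*

**(a)** $\displaystyle \max_i e(V_i)\le \frac{m+p}{k^2}$, *and*

**(b)** *either it is a maximum $k$-cut of $G$, or* $\displaystyle e(V_1,\dots,V_k)\ge\frac{k-1}{k}m+\frac{p+n}{k}$.

Since $p\le (k-1)h(m)/2$, part (a) implies (1). It can be strictly stronger even after rounding: for $k=3$ and $m=14$ it allows one edge per class, whereas (1) allows two. The lower bound in (b) exceeds that in (2) by $\sqrt{2m}/k-O(k)$.

**Corollary 2.** *For every $k\ge2$, every graph with $m$ edges has a $k$-partition satisfying (a) and*
$$e(V_1,\dots,V_k)\ge f_k(m).$$
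*In particular, the answer to Problem A is yes for all $k$ and $m$.*

By definition, $f_k(m)$ is the best cut size one can guarantee even with no condition on the classes. So the cut bound in Corollary 2 is optimal for every pair $(k,m)$. The corollary strengthens the known theorems for $k=2$ and $k=3$ as well. For example, $f_2(m)$ exceeds the bound (2) by $\Omega(m^{1/4})$ for infinitely many $m$ [1].

**Corollary 3.** *In Problem B, $c(k)=k/2$ for every $k\ge2$.*

In Section 6 we show that, subject to (2), the bound (a) is within $O_k(m^{3/8})$ of optimal for every $m$. We also show that the extra term in (b) has the right order.

### Method

We use the inductive scheme of Bollobás and Scott [2], also used in [9, 11, 12]: take a maximum cut, trim an overfull class to a set $W$, and partition $G-W$ into $k-1$ classes. Like Kuang and Wang [9], we make a secondary extremal choice of the cut and exploit strictness in the local optimality conditions.

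There are two new ingredients. The first is the use of the alternative (b) as the induction hypothesis. The second is the choice of $W$ in Lemma 7, which removes the constant loss that would otherwise occur at each step.

## 2. Preliminaries

Put $C(x)=x(x+1)/2$, so that $C(h(m))=m$ and $C(-1)=C(0)=0$. Write $n(m)=\lfloor h(m)\rfloor$. Thus, for $n=n(m)$,
$$m=C(n)+\rho\quad\text{with}\quad 0\le\rho\le n .$$

For integers $k\ge1$ and $\nu\ge0$ define
$$T_k(\nu)=\sum_{j=0}^{\nu-1}\Big\lfloor \frac jk\Big\rfloor,\qquad P_k(\nu)=\sum_{j=0}^{\nu-1}(j\bmod k),\qquad Q_k(\nu)=P_k(\nu)+\nu .$$
Here $T_k(\nu)$ is the least number of edges inside the classes of a $k$-partition of $K_\nu$. All three functions are nondecreasing in $\nu$, and the increments of $P_k$ and $Q_k$ are at most $k$. Also
$$kT_k(\nu+1)+P_k(\nu+1)=C(\nu)=kT_k(\nu)+Q_k(\nu). \tag{3}$$
If $\nu=kq+s$ with $q\ge0$ and $0\le s\le k$ (the value $s=k$ is allowed), then
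$$\begin{aligned}
T_k(\nu)&=kC(q-1)+sq, & P_k(\nu)&=qC(k-1)+C(s-1),\\
Q_k(\nu)&=qC(k)+C(s), & C(\nu)+P_k(\nu)&=k^2C(q)+s\nu .
\end{aligned}\tag{4}$$

In Theorem 1 we have $p=P_k(n)$, so the bound in (a) is
$$B_k(m):=\frac{m+P_k(n(m))}{k^2}.$$
Write $n=n(m)=kq+s$ with $0\le s<k$. Since $sn+\rho\le(s+1)n\le kn<k^2(q+1)$, (4) gives
$$C(q)\le B_k(m)=C(q)+\frac{sn+\rho}{k^2}<C(q+1). \tag{5}$$

An edge is *internal* to a partition if it lies inside a class. If a $k$-partition of a graph with $m$ edges has $t$ internal edges, its *surplus* is
$$\sigma=m-kt=k\,e(V_1,\dots,V_k)-(k-1)m .$$
Call the partition *efficient* if it is a maximum $k$-cut or $\sigma\ge Q_k(n(m))$. This is exactly condition (b).

The next lemma is the standard averaging bound.

**Lemma 4.** *Let $G$ have $m\ge1$ edges and let $n=n(m)$. Then $\chi(G)\le n+1$, and every maximum $k$-cut of $G$ has*
$$\sigma\ge \frac{m}{C(n)}P_k(n+1)\ge P_k(n+1).$$

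*Proof.* In an optimal colouring any two colour classes are joined by an edge. Hence $\binom{\chi(G)}2\le m<\binom{n+2}2$, and $\chi(G)\le n+1$.

Partition $V(G)$ into $n+1$ independent sets. Distribute these sets uniformly at random into $k$ groups whose sizes are as equal as possible. Each edge is internal with probability $T_k(n+1)/C(n)$. By (3), the expected surplus is $mP_k(n+1)/C(n)$. ∎

**Lemma 5.** *Suppose an efficient $k$-partition of a graph has surplus $\sigma$ and $t>T_k(\nu)$ internal edges. Then $\sigma\ge P_k(\nu)$. If the partition is not a maximum $k$-cut, then $\sigma\ge Q_k(\nu)$.*

*Proof.* Let the graph have $m=C(n)+\rho\ge1$ edges, where $n=n(m)$.

If the partition is not a maximum cut, then $\sigma\ge Q_k(n)$, and (3) gives
$$t\le T_k(n)+\lfloor\rho/k\rfloor\le T_k(n+1). \tag{6}$$
Hence $\nu\le n$, and so $\sigma\ge Q_k(\nu)\ge P_k(\nu)$.

If it is a maximum cut, then $\sigma\ge P_k(n+1)$ by Lemma 4. By (3), $t\le T_k(n+1)+\lfloor\rho/k\rfloor\le T_k(n+2)$. Hence $\nu\le n+1$, and so $\sigma\ge P_k(\nu)$. ∎

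## 3. Choosing the first class

Let $d(u,X)$ be the number of neighbours of $u$ in $X$, and let $X^+=\{u\in X:d(u,X)>0\}$. If $X$ and $Y$ are distinct classes of a maximum cut, then $d(u,Y)\ge d(u,X)$ for all $u\in X$. In particular $e(X,Y)\ge2e(X)$.

**Lemma 6.** *Among the maximum 2-cuts of a graph, let $(X,Y)$ minimize $|e(X)-e(Y)|$, and suppose $e(X)\ge e(Y)$. If $e(X,Y)\le 2e(X)+1$, then $X^+$ is a clique.*

*Proof.* Put $D=e(X)-e(Y)$ and $L=\{u\in X^+:d(u,Y)=d(u,X)\}$. The hypothesis gives $|X^+\setminus L|\le1$.

Let $I\subseteq L$ be a nonempty independent set, and put $w=\sum_{u\in I}d(u,X)>0$. Moving $I$ to $Y$ produces classes with $e(X)-w$ and $e(Y)+w$ edges, so the result is again a maximum cut. By the choice of $(X,Y)$ we have $|D-2w|\ge D$, and therefore $w\ge D$. Maximality of the new cut gives
$$2(e(Y)+w)\le e(X,Y)\le 2e(X)+1,$$
so $w\le D$. Thus $w=D$ for every such $I$.

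Taking $|I|=1$ shows that $d(u,X)=D$ for all $u\in L$. Two nonadjacent vertices of $L$ would give $w=2D>D$, so $L$ is a clique.

Finally, suppose $X^+=L\cup\{z\}$ with $z\notin L$. Then $z$ has a neighbour in $L$. All vertices of the clique $L$ have the same degree in $X$, so $z$ is adjacent to all of them. ∎

Let $\mu(W)$ denote the number of edges with at least one end in $W$.

**Lemma 7.** *Let $k\ge2$ and $\ell=k-1$. Let $q\ge0$ and $A$ be integers with $C(q)<A\le C(q+1)$, and put $a=n(A)\in\{q,q+1\}$. Suppose that every maximum $k$-cut of $G$ has a class with at least $A$ edges. Then there is a set $W\subseteq V(G)$ with*
$$e(W)<A\qquad\text{and}\qquad \mu(W)\ge(2k-1)A-\ell a, \tag{7}$$
*such that, writing $g=\mu(W)-\ell e(W)-kA$, one of the following holds.*

* **(I)** *$|W|\ge q+1$ and $g\ge\ell|W|$.*
* **(II)** *$W$ is a class of a maximum $k$-cut, and $g\ge\ell$.*
* **(III)** *$W$ is a class of a maximum $k$-cut, $A=C(q+1)$, $e(W)=C(q)$, and $g\ge0$.*

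*Proof.* A *heavy class* is a class $X$ with $e(X)\ge A$ in a specified maximum $k$-cut $(X,Y_1,\dots,Y_\ell)$. For $u\in X$ put
$$\delta_j(u)=d(u,Y_j)-d(u,X)\ge0,\qquad \delta(u)=\sum_{j=1}^{\ell}\delta_j(u),$$
and extend $\delta_j$ and $\delta$ additively to subsets of $X$.

Call $u$ *firm* if $\delta_j(u)\ge1$ for all $j$. Call $u$ *loose* if $u\in X^+$ and $u$ is not firm. A loose vertex $v$ can be moved to some $Y_j$ without changing the size of the cut. So if $v$ is loose, then $X\setminus\{v\}$ is a class of a maximum $k$-cut.

For $W\subseteq X$ we have
$$\begin{aligned}\mu(W)&=e(W)+e(W,X\setminus W)+\sum_{u\in W}\big(\ell\, d(u,X)+\delta(u)\big)\\&=(2k-1)e(W)+k\,e(W,X\setminus W)+\delta(W).\end{aligned}$$
Suppose $v\in Z\subseteq X$, $W=Z\setminus\{v\}$ and $d=d(v,Z)$. Then $e(W)=e(Z)-d$ and $e(W,X\setminus W)\ge d$, so
$$\mu(W)\ge(2k-1)e(Z)-\ell d+\delta(W),\qquad g\ge k\big(e(Z)-A\big)+\delta(W). \tag{8}$$

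**Case 1: some heavy class $X$ has no loose vertex.**

Take an inclusion-minimal $Z\subseteq X$ with $e(Z)\ge A$. Then $Z\subseteq X^+$, so every vertex of $Z$ is firm. Also $|Z|\ge q+2$, because $e(Z)>\binom{q+1}2$.

Let $W=Z\setminus\{v\}$ for any $v\in Z$. Then $e(W)<A$ and $\delta(W)\ge\ell|W|\ge\ell d$. Now (8) gives (7) and (I).

**Case 2: every heavy class has a loose vertex, and some heavy class has a firm vertex or more than $A$ edges.**

Among the heavy classes with a firm vertex or more than $A$ edges, choose $X$ with $e(X)$ least. Write $e(X)=A+x$ and let $f$ be the number of firm vertices of $X$, so $x+f\ge1$. Let $v$ be a loose vertex for which $d=d(v,X)$ is least, and put $Z=X$ and $W=X\setminus\{v\}$.

Move $v$ so as to obtain another maximum cut. In this cut, every neighbour of $v$ in $W$ is firm, and there is at least one such neighbour. Since $e(W)<e(X)$, the choice of $X$ forces $e(W)<A$.

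In the original cut, all $f$ firm vertices lie in $W$, so $\delta(W)\ge\ell f$. By (8), $g\ge kx+\ell f\ge\ell$, which gives (II).

We claim that $d-f\le a+x$. We may assume $d>f$. Among $v$ and its neighbours in $X$, at least $d+1-f$ vertices are loose, and each of these has degree at least $d$ in $X$. Therefore
$$C(d-f)\le e(X)=A+x<C(a+1)+x\le C(a+1+x),$$
which proves the claim. By (8),
$$\mu(W)\ge(2k-1)(A+x)-\ell(d-f)\ge(2k-1)A-\ell a,$$
so (7) holds.

**Case 3: every heavy class has exactly $A$ edges and no firm vertex.**

Choose a maximum $k$-cut minimizing $\sum_i e(V_i)^2$, and write it as $(X,Y_1,\dots,Y_\ell)$ with $X$ heavy. Then $e(X)=A\ge e(Y_j)$ for all $j$. Every $v\in X^+$ is loose, so $W=X\setminus\{v\}$ is a class of a maximum $k$-cut and $e(W)<A$. It remains to choose $v$ and apply (8) with $Z=X$.

If $X^+$ is a clique, then $A=C(q+1)$ and $|X^+|=q+2$. Any $v\in X^+$ has $d=q+1=a$ and gives (7) and (III).

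Suppose $X^+$ is not a clique. Each $(X,Y_j)$ is a maximum 2-cut of $G[X\cup Y_j]$. By our choice of the $k$-cut, it minimizes $|e(X)-e(Y_j)|$ among such 2-cuts. Lemma 6 gives $\delta_j(X)=e(X,Y_j)-2e(X)\ge2$. Hence $\delta(X)\ge2\ell$.

At least two vertices of $X^+$ have degree at most $q$ in $X$. Indeed, $|X^+|\ge q+2$. If $|X^+|=q+2$, take a nonadjacent pair. If $|X^+|\ge q+3$ and there were at most one such vertex, then $2A\ge(q+2)(q+1)+1$, contradicting $A\le C(q+1)$.

Of two such vertices, let $v$ be one with the smaller value of $\delta$. Then $\delta(W)\ge\delta(X)/2\ge\ell$ and $d\le q\le a$. So (8) gives (7) and (II). ∎

## 4. Proof of Theorem 1

We use induction on $k$. For $k=1$ the only partition is a maximum cut, and $B_1(m)=m$. Let $k\ge2$ and $\ell=k-1$, and write
$$n=n(m)=kq+s\quad(0\le s\le\ell),\qquad m=C(n)+\rho,\qquad r=\lfloor\rho/k\rfloor .$$
If $q=0$, then $G$ is $k$-colourable by Lemma 4, and a proper colouring works. So assume $q\ge1$.

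Put $B=B_k(m)$ and $A=\lfloor B\rfloor+1$. By (5), $C(q)<A\le C(q+1)$. Condition (a) says that every class has fewer than $A$ edges. If some maximum $k$-cut satisfies (a), we are done. Otherwise take $W$ and $g$ from Lemma 7.

The graph $G'=G-W$ has $m'=m-\mu(W)$ edges. By induction it has an efficient $\ell$-partition $\mathcal V'$ in which each class has at most $B_\ell(m')$ edges. Let $\mathcal V$ be the $k$-partition of $G$ consisting of $W$ and the classes of $\mathcal V'$. We show that $\mathcal V$ satisfies (a) and (b).

### Step 1: $\mathcal V$ satisfies (a)

Since $e(W)<A$, it suffices to prove $B_\ell(m')<A$.

Suppose first that $A=C(q+1)$. Then $a=q+1$, and (7) gives
$$m'<C\big(k(q+1)\big)-(2k-1)C(q+1)+\ell(q+1)=C\big(\ell(q+1)\big).$$
So $\lfloor n(m')/\ell\rfloor\le q$. Applying (5) to $\ell$ and $m'$ gives $B_\ell(m')<C(q+1)=A$.

Now suppose $A<C(q+1)$, so $a=q$. Put $\nu=\ell q+s$. By (4), $P_\ell(\nu)=P_k(n)-\ell q$. Hence (7) gives
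$$m'+P_\ell(\nu)\le k^2B-(2k-1)A<\ell^2B. \tag{9}$$
We have $sn+\rho\le(s+1)n$ and $(\ell/k)^2n\le\nu$. So (5) and (4) give
$$\ell^2B\le\ell^2C(q)+(s+1)\nu=C(\nu)+\nu+P_\ell(\nu).$$
Thus $m'<C(\nu+1)$, that is, $n(m')\le\nu$. By (9) and the monotonicity of $P_\ell$, we get $B_\ell(m')<B<A$.

### Step 2: consequences of a failure of (b)

Let $t$ and $\sigma$ be the number of internal edges and the surplus of $\mathcal V$. Let $t'=t-e(W)$ and $\sigma'=m'-\ell t'$ be those of $\mathcal V'$. Suppose for a contradiction that $\mathcal V$ is not efficient. Then it is not a maximum cut, and $\sigma\le Q_k(n)-1$.

Define integers $\varepsilon\ge0$ and $R$ by
$$k^2A=m+P_k(n)+1+\varepsilon,\qquad g+\sigma'=qC(\ell)+R .$$
We have $m=\mu(W)+m'=\ell t+kA+g+\sigma'$. Multiply by $k$ and substitute $kt=m-\sigma$. Using (4) and $(k+1)C(\ell)=\ell C(k)$, we obtain
$$\ell\sigma=k^2A-m+k(g+\sigma')=\ell qC(k)+C(s-1)+1+\varepsilon+kR .$$
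Since $\sigma\le qC(k)+C(s)-1$ and $C(s)+C(s-1)=s^2$, it follows that
$$kR\le kC(s)-s^2-k-\varepsilon. \tag{10}$$

We will contradict (10) by applying Lemma 5 to $\mathcal V'$, so we need lower bounds on $t'$. Put $y=e(W)-C(q)$. As $e(W)\le B$, (5) gives
$$y\le q\qquad\text{and}\qquad y\le\frac{sn+\rho}{k^2}. \tag{11}$$
From $\sigma<Q_k(n)$ and (3) we get $t>T_k(n)+r$. By (4),
$$t'>\ell C(q-1)+(s-1)q+r-y. \tag{12}$$
Every maximum $k$-cut has at least $A$ internal edges, so $t\ge A>e(W)$. Hence also $t'\ge1$.

In alternatives (II) and (III) of Lemma 7, $\mathcal V'$ is not a maximum $\ell$-cut of $G'$. Otherwise $\mathcal V$ would be a maximum $k$-cut of $G$, because $W$ is a class of one. So Lemma 5 shows that, **for every $\nu\ge0$ with $t'>T_\ell(\nu)$,**
$$qC(\ell)+R\ \ge\ \begin{cases}P_\ell(\nu)+\ell|W|&\text{in (I)},\\ Q_\ell(\nu)+\ell&\text{in (II)},\\ Q_\ell(\nu)&\text{in (III)}.\end{cases} \tag{13}$$

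### Step 3: the contradiction

**Case 1: (III) holds.**

Here $\lfloor B\rfloor=C(q)+q$, so $sn+\rho\ge k^2q$. This forces $s\ge1$, since $s=0$ would give $\rho\le n=kq<k^2q$.

As $y=0$, (12) gives $t'>T_\ell(\ell q+s-1)$. By (13), $R\ge C(s-1)=C(s)-s$. Moreover,
$$\varepsilon=k^2(q+1)-(sn+\rho)-1\ge k^2(q+1)-kn-1=k(k-s)-1 .$$
Substituting these two bounds into (10) gives $(k-s)^2+k-1\le0$, a contradiction.

**Case 2: (I) or (II) holds, and $s\ge2$.**

We claim that
$$R\ge C(s-2)+\ell. \tag{14}$$
Since $y\le q$, (12) allows us to take $\nu=\ell q+s-2$ in (13). In (II) this gives (14) directly. In (I) with $|W|\ge q+2$ it gives $R\ge C(s-3)+2\ell$, which implies (14) because $s-2\le\ell$.

In (I) with $|W|=q+1$ we have $y\le0$. Then (12) allows $\nu=\ell q+s-1$ in (13), which again gives (14).

Since $C(s)-C(s-2)=2s-1$, inequalities (10) and (14) give $(k-s)^2+k\le0$, a contradiction.

**Case 3: (I) or (II) holds, and $s\in\{0,1\}$.**

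By (10), $R<0$. Put $\nu_0=\ell q-1$. Then
$$T_\ell(\nu_0)=\ell C(q-1)-q+1,\qquad P_\ell(\nu_0)=qC(\ell-1)-\ell+1,\qquad Q_\ell(\nu_0)=qC(\ell)-\ell .$$
So at $\nu=\nu_0$ the right side of (13) is at least $qC(\ell)$. As $R<0$, we must have
$$1\le t'\le T_\ell(\nu_0).$$
In particular $q\ge2$. Comparing with (12) gives $y\ge sq+r$.

If $s=1$, then $n+\rho\le k(q+r+1)$. So (11) gives $q+r\le y\le(q+r+1)/2$, which is impossible since $q\ge2$.

If $s=0$, then (11) gives $r\le y\le\rho/k^2<(r+1)/2$, so $r=y=0$. Hence $\rho\le k-1$, $A=C(q)+1$, and $\varepsilon=k^2-\rho-1\ge k\ell$. Now (10) gives
$$R\le-\ell-1 .$$
On the other hand, (12) now forces $t'=T_\ell(\nu_0)$. This number is positive, so the last (and largest) summand in the definition of $T_\ell(\nu_0)$ is positive. Thus $t'>T_\ell(\nu_0-1)$. Replacing $\nu_0$ by $\nu_0-1$ lowers the right side of (13) by at most $\ell$. Hence $R\ge-\ell$, a contradiction.

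Therefore $\mathcal V$ is efficient, and Theorem 1 is proved. ∎

## 5. Proofs of the corollaries

The case $m=0$ is trivial. Let $m\ge1$ and take the partition given by Theorem 1. Let it have $t$ internal edges and surplus $\sigma$, and write $m=C(n)+\rho$ as before.

*Proof of Corollary 2.* If the partition is a maximum cut, it has $f_k(G)\ge f_k(m)$ crossing edges. Otherwise $t\le T_k(n+1)$ by (6). The disjoint union of $K_{n+1}$ and $\rho$ independent edges has $m$ edges, and each of its $k$-partitions has at least $T_k(n+1)$ internal edges. Hence
$$f_k(m)\le m-T_k(n+1)\le m-t .$$

Problem A now follows, because $f_k(m)$ is at least the right side of (2) by [3]. The constant term of (2) has appeared in different forms in the literature, so we include a verification.

Put $h=h(m)$ and $L(x)=\alpha x-\beta$, where $\alpha=(k-1)/2$ and $\beta=(k-2)^2/8$. We must show that a maximum $k$-cut of a graph with $m$ edges has surplus at least $L(h)$.

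If $n<k$, the graph is $k$-colourable. The surplus is then $C(h)$, and $C(h)-L(h)=\frac12\big(h-\frac{k-2}2\big)^2\ge0$.

Suppose $n\ge k$. We have $P_k(n+1)=\alpha n-s(k-2-s)/2\ge L(n)$. The derivative of $L(x)/C(x)$ has the sign of $-\alpha x^2+2\beta x+\beta$. This is at most $0$ for $x\ge k$, since $\alpha k\ge3\beta$. By Lemma 4 the surplus is at least $C(h)L(n)/C(n)\ge L(h)$. ∎

*Proof of Corollary 3.* By Lemma 4 and (b), we have $\sigma\ge p$, so $kt\le m-p$. Together with (a), this gives, for every $i$,
$$\binom{k+1}2e(V_i)+\frac k2\sum_{j\ne i}e(V_j)=\frac{k^2e(V_i)+kt}{2}\le\frac{(m+p)+(m-p)}2=m .$$

As noted in [4], the value $k/2$ cannot be increased. To see this, take $K_{kq+1}$ with $q\ge2$, and let $V_1$ be a largest class of any $k$-partition. Then
$$k^2e(V_1)+kt\ge k^2C(q)+kT_k(kq+1)=2m .$$
Equality requires a balanced partition, in which $\sum_{j\ne1}e(V_j)>0$. So every constant greater than $k/2$ fails. ∎

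## 6. Sharpness

The graphs $K_{kq+1}$ show that (a) can hold with equality. The next result shows that, subject to (2), its term of order $\sqrt m$ cannot be improved along any sequence of values of $m$. In this section, implicit constants depend only on $k$.

**Proposition 8.** *Fix $k\ge2$. For every $m\ge1$ there is a graph with $m$ edges in which every $k$-partition satisfying (2) has a class with at least $B_k(m)-O(m^{3/8})$ edges.*

*Proof.* Let $q=\lfloor n(m)/k\rfloor$, and write $m=C(kq)+\binom b2+z$ with $0\le z<b$. Then $b=O(m^{1/4})$. Let $G$ be the disjoint union of $K_{kq+1}$, $K_b$ and $z$ independent edges.

Consider a partition satisfying (2), with $b_i$ vertices of $K_b$ in the $i$th class. Surplus is additive over components. The clique $K_{kq+1}$ contributes at most $P_k(kq+1)\le(k-1)h(m)/2$, and the independent edges contribute at most $z$. The clique $K_b$ contributes exactly
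$$\frac{(k-1)b}2-\frac k2\sum_i\Big(b_i-\frac bk\Big)^2 .$$
So (2) forces $b_i=b/k+O(\sqrt b)$ for every $i$.

Some class contains at least $q+1$ vertices of $K_{kq+1}$. The number of edges in this class is at least
$$C(q)+\frac{m-C(kq)}{k^2}-O(b^{3/2})\ge B_k(m)-O(m^{3/8}).\qquad∎$$

**Proposition 9.** *For every $k\ge2$ there are arbitrarily large graphs in which no maximum $k$-cut satisfies (a) and every $k$-partition has surplus $O(\sqrt m)$. For $k=2$, the lower bound in (b), rounded up to an integer, cannot be increased by more than $1$.*

*Proof.* Let $b\ge2k+1$, and split $K_{kb}$ into $k$ sets $X,Y_1,\dots,Y_{k-1}$ of size $b$. From each $Y_j$ delete $kb$ edges that form a connected spanning subgraph of $Y_j$. The resulting graph has $m=C(k(b-1))-C(k-1)$ edges. By (5), $B_k(m)<C(b-1)=e(X)$.

A $k$-cut has at most $\binom k2b^2$ edges. Equality holds exactly when the partition is balanced and every deleted edge lies inside a class. So $(X,Y_1,\dots,Y_{k-1})$ is the unique maximum $k$-cut, up to the order of the classes. It violates (a), and its surplus is $bC(k-1)+k(k-1)^2b=O(\sqrt m)$.

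For $k=2$ we have $m=2b^2-3b$, $n=2b-3$ and $p=b-2$. The bound in (b) rounds up to $b^2-2$, while every partition satisfying (a) has at most $b^2-1$ crossing edges. ∎
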